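\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[breaklinks=true,colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CF}{\mathcal{CF}^{\rm sa}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\Un}{{\rm U}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Dimension and degeneracy of the Fermi surface of Weyl semimetals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carey and Thiang showed that a non-trivial gerbe prevents the 5D Weyl semimetal from losing its Fermi surface. In every odd dimension $2n+1\geq5$, we determine how small the Fermi surface can be. If a family of self-adjoint Fredholm operators has non-zero Chern character, then for some $k$ its kernel has dimension at least $k$ on a set of codimension at most $2k-1$. For edge states of degeneracy at most $k$, we find the exact minimum of the dimension of the Fermi surface, for all $n$ and $k$. The bounds are attained by generators of the odd homotopy groups of the self-adjoint Fredholm operators, which we realise by adding surface potentials to the Weyl Hamiltonian.
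\end{abstract}

\section*{Introduction}
A Weyl semimetal on a half-space is described by a family of Dirac operators on the half-line, indexed by the momentum along the boundary. Its Fermi surface is the set of momenta at which an edge state sits at the Fermi level. In 3D, spectral flow forces this set to be non-empty \cite{Thiang,Gomi}. In 5D there is no spectral flow, and Carey and Thiang \cite{CT} replaced it by the \emph{Fermi gerbe}. Their main theorem says that, for the 3-sphere of quaternionic half-line Dirac operators, the Dixmier--Douady (DD) class of this gerbe generates $H^3(S^3,\ZZ)$. It follows that the family generates $\pi_3(\CF)$, where $\CF$ is the space of unbounded self-adjoint Fredholm operators with the gap topology. It also follows that the Fermi surface meets every 3-sphere around the Weyl point, even after a perturbation. They noted that its shape is not stable: it is a hypersurface for some boundary conditions and a ray for another.

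The index theory behind this result is now available in great generality. Prokhorova \cite{Prokhorova} computes the odd $K$-theory class of a family of self-adjoint extensions from its boundary conditions, and Kellendonk and Stoiber \cite{KS} work out the role of such classes in the bulk-edge correspondence. For time-reversal symmetric gerbes, see \cite{GT}. Much less has been said about what a non-zero class forces on the Fermi surface. Write $Z_k$ for the set where the kernel has dimension at least $k$. A standard duality argument, familiar from bifurcation theory \cite{Pejsachowicz,Portaluri}, turns a non-zero class of degree $2n-1$ into the bound $\codim Z_1\leq 2n-1$. On $S^{2n-1}$ this only says that $Z_1\neq\emptyset$. Cibotaru \cite{Cibotaru} and Horie \cite{Horie1} localise the Chern character for families in suitable position, and stable charges of Fermi surfaces of a given codimension are classified in \cite{Horava,ZW}. Large kernels are detected by the obstructions of M\"uller \cite{Muller} and by Horie's odd Koschorke classes \cite{Horie2}. These are cup products, so they vanish on spheres.

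We will show that the dimension of the Fermi surface and the degeneracy of the edge states cannot both be small, and we find the exact relation between them. Let $n\geq2$. For any gap-continuous family over a manifold, with non-zero Chern character in degree $2n-1$, we prove that
\begin{equation}
\codim Z_k\leq 2k-1\qquad\text{for some }k\in\{1,\ldots,n\}.\label{eqn:stratified}
\end{equation}
No smoothness or transversality is assumed. For comparison, the Hermitian matrices with $k$-dimensional kernel have codimension $k^2$. If all kernels have dimension at most $k$, we prove that
\begin{equation}
\codim Z_1\leq\kappa_n(k):=\begin{cases}1,& k=1,\\ 3,& k=2,\\ 2\min(k,n)-2,\quad& 3\leq k\leq 2n-3,\\ 2n-1,& k\geq 2n-2.\end{cases}\label{eqn:kappa}
\end{equation}
This is Theorem \ref{thm:bound}. Theorem \ref{thm:generators} gives families of half-line Dirac operators which generate $\pi_{2n-1}(\CF)$ and attain each of these bounds. The Weyl Hamiltonian in dimension $2n+1$ obeys the bounds for every constant self-adjoint boundary condition and every bounded relatively compact perturbation, and suitable surface potentials attain them (Theorem \ref{thm:Weyl}). For example, a one-dimensional Fermi arc is possible exactly when degeneracy $2n-2$ is allowed, whereas degeneracy $n$ is the threshold for a Fermi surface of dimension at most two. In 5D, the hypersurface and the ray of \cite{CT} are the two extremal cases.

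The proof enlarges the Fermi gerbe. Where the gerbe keeps the determinant of the eigenbundle between two energy levels, we keep the total Chern form. A bundle of rank $r$ has no Chern forms above degree $2r$, and this allows the resulting cocycle to be trivialised one degree at a time when the sets $Z_k$ are thin. The ranks are controlled by numbering the eigenvalues globally, as in the spectral exhaustions of Douglas and Kaminker \cite{DK}. Eigenbundles were used to describe the higher odd classes by Lott \cite{Lott}.

\medskip

{\bf Notation}: For a continuous family $F$ of Fredholm operators over $X$, we write $Z_k=Z_k(F)$ for the closed set $\{x:\dim\ker F(x)\geq k\}$. The \emph{Fermi surface} is $Z_1$, and $F$ has \emph{degeneracy at most $k$} if $Z_{k+1}=\emptyset$. Manifolds are smooth, second countable and without boundary, but need not be compact or orientable. For closed $Y\subset X$, we put $\codim Y=\dim X-\dim Y$, using covering dimension, with $\codim\emptyset=\infty$. (Co)homology has real coefficients unless stated otherwise. We fix the function
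\begin{equation*}
f:\RR\to\Un(1),\qquad f(\lambda)=\begin{cases}e^{i\pi\lambda},&|\lambda|\leq1,\\-1,&|\lambda|\geq1.\end{cases}
\end{equation*}
The standard facts (T1)--(T4) that we use are stated in Appendix \ref{app:topology}.

\section{Warm-up: Spreading out a Fermi point}\label{sec:warm.up}
The gap between the thresholds $2n-2$ and $n$ can already be seen for matrices. Fix $j\geq1$ and a map $g:S^{2j-1}\to\Un(j)$ generating $\pi_{2j-1}(\Un(j))\cong\ZZ$. Extend it to $\RR^{2j}$ by $g(\lambda w)=\lambda g(w)$, $\lambda\geq0$. For $s\in[0,1]$ and $t\in\RR$, set
\begin{equation*}
T_s(t)=\diag(t-s,\,t-2s,\ldots,t-js),\qquad \ell_s(t)=\min(t-s,0)+\max(t-js,0),
\end{equation*}
and consider the Hermitian $2j\times2j$ matrices
\begin{equation*}
H_s(t,w)=\begin{pmatrix}T_s(t)&g(w)^*\\ g(w)&-g(w)T_s(t)g(w)^*-\ell_s(t)\end{pmatrix},\qquad (t,w)\in\RR\times\RR^{2j}.
\end{equation*}

\begin{proposition}\label{prop:model}
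The matrix $H_s(t,w)$ is invertible away from the segment $[s,js]\times\{0\}$. On this segment, its kernel has dimension $j+\dim\ker T_s(t)$. There are maps $v_s:\RR^{2j+1}\to\Un(2j)$, equal to $-1$ outside a ball, such that $\ker(v_s-1)=\ker H_s$ and $v_s$ generates $K^{-1}_c(\RR^{2j+1})\cong\ZZ$.
\end{proposition}
\begin{proof}
If $t\notin[s,js]$, the two diagonal blocks are definite of opposite signs. A Hermitian form which is positive definite on one subspace and negative definite on a complementary one is non-degenerate. If $t\in[s,js]$, then $\ell_s(t)=0$ and
\begin{equation*}
H_s=\begin{pmatrix}1&0\\0&g\end{pmatrix}\begin{pmatrix}T_s&1\\1&-T_s\end{pmatrix}\begin{pmatrix}1&0\\0&g^*\end{pmatrix}.
\end{equation*}
The middle factor squares to $1+T_s^2$. So $H_s$ is invertible for $w\neq0$, and it equals $T_s\oplus0$ for $w=0$.

Let $B$ be the closed ball of radius $j+1$, and choose $\delta>0$ with $|H_s|\geq\delta$ on $\partial B$ for all $s$. Put $v_s=f(H_s/\delta)$ on $B$, and $v_s=-1$ outside. The class of such a map is unchanged if $\delta$ is decreased, or if the Hermitian family is deformed through families invertible on $\partial B$. So we may take $s=0$, where the lower right block is $-t(1+|w|^2)$. Deforming this block linearly to $-t$ preserves invertibility away from the origin, by the same two arguments. The resulting family gives a generator by (T2).
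\end{proof}

Thus $H_0$ has a single Fermi point, of degeneracy $2j$. The homotopic family $H_1$ has Fermi surface $[1,j]\times\{0\}$, with degeneracy $j+1$ at the integer points and $j$ between them.

\section{Half-line Dirac operators with thin Fermi surfaces}\label{sec:Dirac}
The gap topology on $\CF$ is that of norm resolvent convergence \cite{BLP}. With this topology $\CF$ classifies $K^{-1}$ \cite{Joachim}, so $\pi_{2n-1}(\CF)\cong\ZZ$. Let $\UU$ be the space of unitaries $u$ on the Hilbert space such that $u+1$ is compact. It contains $\Un(N)$ through $v\mapsto v\oplus(-1)$. We use the following form of the exponential map of \cite{AS}:
\begin{equation*}
\Phi:\CF\to\UU,\qquad\Phi(A)=f\big(A/\epsilon(A)\big),\qquad \epsilon(A)=\tfrac12\min\{1,{\rm dist}(0,\sigma_{\rm ess}(A))\}.
\end{equation*}
The function $\epsilon$ is continuous, being a continuous function of the norm of $(A+i)^{-1}$ in the Calkin algebra. Since $f+1$ has compact support, $\Phi$ is continuous too. Note that $\ker(\Phi(A)-1)=\ker A$. For $F:X\to\CF$, we write $\ch_{2n-1}(F)\in H^{2n-1}(X)$ for the degree $2n-1$ part of the Chern character of $\Phi\circ F$.

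For $v\in\Un(N)$, let $D(v)$ be the self-adjoint operator
\begin{equation*}
D(v)=\begin{pmatrix}-i\frac{d}{dz}&1\\1&i\frac{d}{dz}\end{pmatrix},\qquad {\rm Dom}(D(v))=\left\{\psi\in H^1(\RR_+;\CC^N\oplus\CC^N):\psi_2(0)=v\psi_1(0)\right\}.
\end{equation*}
The families in \cite{Thiang} and \cite{CT} are those with $v\in\Un(1)$ and $v\in{\rm SU}(2)$, and their spectral analysis carries over.

\begin{lemma}\label{lem:spectrum}
The map $D:\Un(N)\to\CF$ is continuous, and $\sigma_{\rm ess}(D(v))=\RR\setminus(-1,1)$. For $0<\vartheta<\pi$, the kernel of $D(v)-\cos\vartheta$ consists of the functions $(\xi,v\xi)\,e^{-z\sin\vartheta}$ with $v\xi=e^{-i\vartheta}\xi$.
\end{lemma}
\begin{proof}
Conjugating by $\diag(1,v^*)$ makes the domain constant and moves $v$ into the bounded mass term, which gives continuity. Diagonalising $v$ splits $D(v)$ into operators with $N=1$, and these have the stated essential spectrum \cite{Thiang}. The solutions of the differential equation with eigenvalue $\cos\vartheta$ are spanned by
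\begin{equation}
(\xi,\,e^{\mp i\vartheta}\xi)\,e^{\mp z\sin\vartheta},\qquad\xi\in\CC^N.\label{eqn:solutions}
\end{equation}
Square-integrability selects the upper signs, and the boundary condition then reads $v\xi=e^{-i\vartheta}\xi$.
\end{proof}

The next statement is an instance of the index theorem of \cite{Prokhorova}; for the analogue on an interval, see \cite[\S5]{DK}. We give a direct proof.

\begin{proposition}\label{prop:index}
The map $\Phi\circ D$ is homotopic to the inclusion $\Un(N)\subset\UU$. Consequently, $\Phi$ is an isomorphism on each $\pi_{2n-1}$, and so is $D$ when $N\geq n$.
\end{proposition}
\begin{proof}
For $\omega\in\Un(1)$, let $\phi(\omega)=f(2\,{\rm Re}\,\omega)$ if ${\rm Im}\,\omega<0$, and $\phi(\omega)=-1$ otherwise. This is a continuous self-map of the circle of degree one. Let $a(\omega)=\max(-{\rm Im}\,\omega,\frac12)$. The formula
\begin{equation*}
(J(v)\xi)(z)=\begin{pmatrix}1\\ v\end{pmatrix}a(v)^{1/2}e^{-za(v)}\xi
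\end{equation*}
defines a continuous family of isometries $\CC^N\to L^2(\RR_+;\CC^{2N})$. Wherever $\phi(\omega)\neq-1$ we have $a(\omega)=-{\rm Im}\,\omega$, so Lemma \ref{lem:spectrum} gives
\begin{equation*}
\Phi(D(v))+1=J(v)\,(\phi(v)+1)\,J(v)^*.
\end{equation*}
Now deform $\phi$ to the identity, and deform $J$ to a constant in the contractible space of isometries. This proves the first claim. By (T1), $\Phi$ induces a surjection $\ZZ\to\ZZ$ on $\pi_{2n-1}$, and the rest follows.
\end{proof}

We can now choose generators whose kernels are as small as we will need.

\begin{theorem}\label{thm:generators}
Let $n\geq2$ and $N=2^{n-1}$. In each of the following cases, there is a map $v:S^{2n-1}\to\Un(N)$ such that the family $D(-iv)$ generates $\pi_{2n-1}(\CF)$ and has the stated properties.
\begin{enumerate}
\item[(i)] For $k=1,2$: the degeneracy is at most $k$, and $Z_1=Z_k$ has codimension $2k-1$.
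\item[(ii)] For $3\leq k\leq n$: the degeneracy is at most $k$, the set $Z_k$ has codimension $2k-1$, and $Z_1=Z_{k-1}$ has codimension $2k-2$.
\item[(iii)] The Fermi surface is a single point, of degeneracy $2n-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i) and (ii), take $j=k-1$ and $s=1$. For (iii), take $j=n-1$ and $s=0$. Let $v_s$ be as in Prop.\ \ref{prop:model}; if $j=0$, let $v_s=f:\RR\to\Un(1)$.

Put $M=(S^2)^{n-1-j}$. Applying $S^2\times\RR\cong\RR^3\setminus\{0\}$ repeatedly, we embed $M\times\RR^{2j+1}$ as an open subset of $\RR^{2n-1}\subset S^{2n-1}$. Let $L\subset M\times(\CC^2)^{\otimes(n-1-j)}$ be the tensor product of the Hopf line bundles of the factors, with orthogonal projection $\Pi$. Define
\begin{equation*}
v=\Pi\otimes v_s-(1-\Pi)\otimes1\qquad\text{on }M\times\RR^{2j+1},
\end{equation*}
and $v=-1$ on the rest of the sphere. These matrices have size $2^{n-1-j}\max(2j,1)\leq N$, and we pad them with $-1$. The class of $v$ is the extension by zero of the product $[L]\cdot[v_s]$. Therefore
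\begin{equation*}
\int_{S^{2n-1}}\ch(v)=\pm\int_M e^{c_1(L)}=\pm1.
\end{equation*}
By (T1), $v$ generates $\pi_{2n-1}(\Un(N))$, as does the homotopic map $-iv$. Since $N\geq n$, Prop.\ \ref{prop:index} shows that $D(-iv)$ is a generator.

By Lemma \ref{lem:spectrum} with $\vartheta=\pi/2$, we have $\ker D(-iv)\cong\ker(v-1)=L\otimes\ker(v_s-1)$. So $Z_m(D(-iv))=M\times Z_m(v_s-1)$ for every $m\geq1$, and Prop.\ \ref{prop:model} gives the stated properties.
\end{proof}

\section{Higher Fermi cocycles and the dimension bound}\label{sec:cocycle}
We now show that no non-trivial family over the sphere does better than those of Theorem \ref{thm:generators}. In this section, $n\geq2$, $X$ is any manifold, $F:X\to\CF$ is continuous, and $u=\Phi\circ F$. Apart from $-1$, the spectrum of $u(x)$ consists of isolated eigenvalues $e^{i\theta}$, $|\theta|<\pi$, of finite multiplicity. We call these numbers $\theta$ the \emph{angles} at $x$. A \emph{cut} is a continuous function $\theta$, from a subset of $X$ to $(-\pi,\pi)$, such that $\theta(x)$ is never an angle at $x$.

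The Fermi gerbe is built on an open cover indexed by energy levels. We use one indexed by the number of eigenvalues between the Fermi level and the cut.

\begin{lemma}\label{lem:cover}
Suppose $\codim Z_1\geq2$. There are open sets $U_a\subset X$, $a\in\ZZ$, and cuts $\theta_a$ on $U_a$, with the following properties.
\begin{enumerate}
\item[(i)] If $a<b$, then $\theta_a<\theta_b$ on $U_a\cap U_b$. The eigenspaces with angles in $(\theta_a,\theta_b)$ form a vector bundle $E_{ab}$ of rank $b-a$.
\item[(ii)] Each $x$ lies in $U_a\cap U_{-b}$ for some $a,b\geq0$ with $a+b=\dim\ker F(x)$.
\end{enumerate}
In particular, writing $O_r=U_0\cup\cdots\cup U_{r-1}$, we have
\begin{equation}
X=\bigcup_{a\geq0}U_a,\qquad X\setminus O_r\subset Z_{r+1}\quad(r\geq1).\label{eqn:cover}
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal R\subset X\times(-\pi,\pi)$ be the open set of pairs $(x,\theta)$ such that $\theta$ is not an angle at $x$. For $(x,\theta)\in\mathcal R$ with $x\notin Z_1$, let $\nu(x,\theta)$ be the number of angles between $0$ and $\theta$, counted with multiplicity and given the sign of $\theta$. This function is locally constant. If $G\times I\subset\mathcal R$ is the product of a ball and an interval, then $(G\setminus Z_1)\times I$ is dense in it and connected, by (T3). So $\nu$ extends uniquely to a locally constant function on $\mathcal R$. By density, two properties persist: $\theta\,\nu(x,\theta)\geq0$, and for $\theta<\theta'$ the number of angles in $(\theta,\theta')$ is $\nu(x,\theta')-\nu(x,\theta)$.

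Let $U_a$ be the projection to $X$ of the open set $\nu^{-1}(a)$. The fibres of this projection are intervals, so a partition of unity gives a continuous section $\theta_a$. This proves (i). For (ii), choose $\delta>0$ such that $[-\delta,\delta]$ contains no non-zero angle at $x$, and take $a=\nu(x,\delta)$ and $b=-\nu(x,-\delta)$. If $x\notin O_r$, then $a\geq r$ and $b\geq1$, which gives Eq.\ \eqref{eqn:cover}.
\end{proof}

We assume $\codim Z_1\geq2$ up to the end of Lemma \ref{lem:unobstructed}. As $F$ is only continuous and the $Z_k$ may be wild, we work on relatively compact pieces of the cover. A \emph{truncation} is a sequence $W=(W_a)_{a\geq0}$ of open sets, all but finitely many empty, such that $\overline{W_a}$ is a compact subset of $U_a$. Truncations are directed by termwise inclusion. Put $|W|=\bigcup_aW_a$ and $W_{<r}=\bigcup_{a<r}W_a$. Any compact subset of $X$, of $O_r$, or of $U_a$ lies in $|W|$, in $W_{<r}$, or in $W_a$, respectively, once $W$ is large enough.

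\begin{lemma}\label{lem:cocycle}
For every truncation $W$, there are closed even forms $c_{ab}$ on $W_a\cap W_b$, $a<b$, with the following properties.
\begin{enumerate}
\item[(i)] The form $c_{ab}$ represents the total Chern class of $E_{ab}$ and vanishes in degrees above $2(b-a)$. On triple overlaps, $c_{ab}\,c_{bl}=c_{al}$.
\item[(ii)] Let $W'\subset W$. Suppose there are closed even forms $s_a$ on $W'_a$, with constant term $1$, such that $s_ac_{ab}=s_b$ in degrees $\leq2n-2$. Then $\ch_{2n-1}(F)$ vanishes on $|W'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a truncation $\widetilde W$ with $\overline{W_a}\subset\widetilde W_a$. On the compact closure of $|\widetilde W|$, we can approximate $u$ uniformly by smooth maps $v$ into some $\Un(N)\subset\UU$: compress $u+1$ to a finite-dimensional subspace, smooth, and take the unitary part of the polar decomposition. If $v$ is close enough to $u$, each $\theta_a$ remains a cut over $\widetilde W_a$ along the homotopy $u\exp(t\log(u^*v))$. Replacing $u$ by $v$ therefore changes neither the Chern character nor the isomorphism classes of the $E_{ab}$.

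On $\widetilde W_a$, write $v=e^{iL_a}$, with the spectrum of $L_a$ in $(\theta_a-2\pi,\theta_a)$. The matrix $L_a$ is smooth, since $\theta_a$ can locally be replaced by a constant. For all $a,b$, put $P_{ab}=(L_b-L_a)/2\pi$. These matrices commute, and for $a<b$, $P_{ab}$ is the projection onto $E_{ab}$.

Each point of $|\widetilde W|$ has a neighbourhood which is contained in $\widetilde W_a$ whenever it meets $W_a$. There, the projections $P_{ab}$ with such indices split $\CC^N$ into joint eigenbundles, and a direct sum of unitary connections makes them all parallel. Patching by a partition of unity gives a unitary connection $\nabla$ on $|\widetilde W|\times\CC^N$ with $\nabla P_{ab}=0$ on $W_a\cap W_b$. Let $\Omega$ be its curvature. The forms
\begin{equation*}
c_{ab}=\det\Big(1+\tfrac{i}{2\pi}\Omega|_{E_{ab}}\Big)
\end{equation*}
satisfy (i), because $E_{al}=E_{ab}\oplus E_{bl}$ as bundles with connection.

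For (ii), consider the bundle over $|W'|\times\RR/\ZZ$ whose sections obey $\psi(x,t+1)=v(x)\psi(x,t)$. It is trivialised over $W'_a\times\RR/\ZZ$ by $\psi=e^{itL_a}\psi_a$, and $\psi_a=e^{2\pi itP_{ab}}\psi_b$. Let $(\rho_l)$ be a partition of unity on $|W'|$ subordinate to $W'$. The local expressions
\begin{equation*}
\nabla+dt\Big(\partial_t+2\pi i\sum_l\rho_lP_{la}\Big)
\end{equation*}
define a global connection, because $P_{ab}$ is parallel and $P_{la}+P_{ab}=P_{lb}$. Its curvature is $\Omega+2\pi i\sum_lP_{la}\,d\rho_l\wedge dt$. Integrating its Chern character form over $t$, we see from (T1) that $\pm\ch_{2n-1}(F)$ is represented by the form given on $W'_a$ by
\begin{equation}
\sum_ld\rho_l\wedge\Big[\tr\big(P_{la}\,e^{i\Omega/2\pi}\big)\Big]_{2n-2}.\label{eqn:chern.form}
\end{equation}
Here $[\,\cdot\,]_m$ is the component of degree $m$. For $a<b$, expanding $\log\det=\tr\log$ gives
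\begin{equation*}
\Big[\tr\big(P_{ab}\,e^{i\Omega/2\pi}\big)\Big]_{2n-2}=\frac{(-1)^n}{(n-2)!}[\log c_{ab}]_{2n-2}=\zeta_b-\zeta_a,\qquad\zeta_a:=\frac{(-1)^n}{(n-2)!}[\log s_a]_{2n-2}.
\end{equation*}
By antisymmetry, the two outer terms agree for all $a,b$. The $\zeta_a$ are closed and $\sum_ld\rho_l=0$. Hence the form \eqref{eqn:chern.form} equals $-d(\sum_l\rho_l\zeta_l)$, which is exact.
\end{proof}

The degree two part of $c_{ab}$ is a Chern form of $\det E_{ab}$, a transition line bundle of the Fermi gerbe. We will construct the forms $s_a$ degree by degree, and the following definition isolates one step. Call an integer $r\geq1$ \emph{unobstructed} if every truncation $W$ is contained in a truncation $W'$ with this property. Whenever $\omega_{ab}$, $a<b$, are closed $2r$-forms on $W'_a\cap W'_b$ such that
\begin{equation}
\omega_{ab}+\omega_{bl}=\omega_{al},\qquad\omega_{ab}=0\ \text{ for }b<r,\qquad[\omega_{0r}]=c_r(E_{0r}),\label{eqn:data}
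\end{equation}
there are closed $2r$-forms $\tau_a$ on $W_a$ such that
\begin{equation}
\omega_{ab}=\tau_b-\tau_a\ \text{ on }W_a\cap W_b,\qquad\tau_a=0\ \text{ for }a<r.\label{eqn:solution}
\end{equation}

\begin{lemma}\label{lem:induction}
If $1,\ldots,n-1$ are unobstructed, then $\ch_{2n-1}(F)=0$.
\end{lemma}
\begin{proof}
Fix a $(2n-1)$-cycle in $X$, and a truncation $W^{n-1}$ such that $|W^{n-1}|$ contains it. For $r=n-1,\ldots,1$, let $W^{r-1}\supset W^r$ be the truncation provided by $r$ being unobstructed. Take the forms $c_{ab}$ of Lemma \ref{lem:cocycle} on $W^0$.

We claim that for $0\leq r\leq n-1$ there are closed even forms $s_a$ on $W^r_a$, with constant term $1$, such that
\begin{equation*}
s_a\text{ vanishes in degrees above }2\min(a,r),\qquad s_ac_{ab}=s_b\text{ in degrees }\leq2r.
\end{equation*}
For $r=0$, take $s_a=1$. Given such forms for $r-1$, put $\omega_{ab}=[s_ac_{ab}]_{2r}$. Then $s_ac_{ab}=s_b+\omega_{ab}$ in degrees $\leq2r$. Multiplying by $c_{bl}$ shows that $\omega_{al}=\omega_{ab}+\omega_{bl}$. The product $s_ac_{ab}$ vanishes above degree $2a+2(b-a)=2b$, so $\omega_{ab}=0$ for $b<r$. Finally, $s_0=1$, so $\omega_{0r}=[c_{0r}]_{2r}$. Thus Eq.\ \eqref{eqn:data} holds on $W^{r-1}$, and we obtain $\tau_a$ on $W^r_a$ satisfying Eq.\ \eqref{eqn:solution}. In degrees $\leq2r$,
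\begin{equation*}
(s_a+\tau_a)c_{ab}=s_b+\omega_{ab}+\tau_a=s_b+\tau_b.
\end{equation*}
Since $\tau_a=0$ for $a<r$, the forms $s_a+\tau_a$ prove the claim for $r$.

By the case $r=n-1$ and Lemma \ref{lem:cocycle}(ii), $\ch_{2n-1}(F)$ vanishes on the chosen cycle, which was arbitrary.
\end{proof}

\begin{lemma}\label{lem:unobstructed}
{\rm (a)} If $\codim Z_{r+1}\geq2r+2$, then $r$ is unobstructed.

{\rm (b)} Suppose $r\geq2$, $Z_{r+2}=\emptyset$ and $\codim Z_1\geq2r+1$. Replace $U_r$ by $U_r\cap U_{-1}$, and $U_a$ by $\emptyset$ for $a>r$. Then Eq.\ \eqref{eqn:cover} still holds, and $r$ is unobstructed for the new cover.
\end{lemma}
\begin{proof}
(a) By Eq.\ \eqref{eqn:cover} and (T3), $H_{2r+1}(X,O_r)=0$. Given $W$, choose open sets $B\subset A$ with $\overline{W_{<r}}\subset B$ and $|W|\subset A$, which are interiors of compact smooth domains in $O_r$ and $X$, respectively. Then $H_{2r+1}(A,B)$ is finite-dimensional, and each of its classes bounds a compact chain in $(X,O_r)$. So for $W'$ large enough, there is an inclusion
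\begin{equation*}
(A,B)\subset(|W'|,W'_{<r})
\end{equation*}
which is zero on $H_{2r+1}$, and hence on $H^{2r+1}$.

Let $\omega_{ab}$ satisfy Eq.\ \eqref{eqn:data}. A partition of unity gives forms $\beta_a$ on $W'_a$ with $\omega_{ab}=\beta_b-\beta_a$. The $d\beta_a$ glue to a closed form $\alpha$ on $|W'|$. The $\beta_a$ with $a<r$ glue to a form $\beta$ on $W'_{<r}$, with $d\beta=\alpha$. So $(\alpha,\beta)$ is a relative de Rham cocycle \cite[\S6]{BT}, and it becomes exact on $(A,B)$. This means that there are forms $\gamma$ on $A$ and $\eta$ on $B$ with $\alpha=d\gamma$ on $A$ and $\beta=\gamma-d\eta$ on $B$. Take a smooth function $\chi$, compactly supported in $B$ and equal to $1$ on $W_{<r}$. Then $\tau_a=\beta_a-\gamma+d(\chi\eta)$ is closed and satisfies Eq.\ \eqref{eqn:solution}.

(b) If $x\notin O_r$, the integers in Lemma \ref{lem:cover}(ii) satisfy $a\geq r$, $b\geq1$ and $a+b\leq r+1$. So $x\in U_r\cap U_{-1}$, and Eq.\ \eqref{eqn:cover} survives. From now on $U_r$ denotes the new set. Since $X\setminus U_0\subset Z_1$ has codimension at least $2r+1\geq5$, (T3) gives
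\begin{equation}
H^3(U_r,\,U_0\cap U_r)=0,\qquad H_{2r}(O_r\cap U_r,\,U_0\cap U_r)=0.\label{eqn:two.vanishings}
\end{equation}
The bundle $E_{-1,r}$ is defined on all of $U_r$. Over $U_0\cap U_r$, it is the sum of $E_{0r}$ and the line bundle $E_{-1,0}$, so that
\begin{equation*}
c(E_{0r})=c(E_{-1,r})\big(1+c_1(E_{-1,0})\big)^{-1}.
\end{equation*}
By the first part of Eq.\ \eqref{eqn:two.vanishings}, $c_1(E_{-1,0})$ extends to $U_r$. Hence there is a closed $2r$-form $\xi$ on $U_r$ whose restriction to $U_0\cap U_r$ represents $c_r(E_{0r})$.

Given $W$, let $B$ be the interior of a compact smooth domain in $O_r\cap U_r$, chosen so that $B$ contains the closure of $W_{<r}\cap W_r$. Apply the second part of Eq.\ \eqref{eqn:two.vanishings} to a finite basis of $H_{2r}(B)$. For $W'$ large enough, we have $B\subset W'_{<r}\cap W'_r$, and every $2r$-cycle in $B$ is homologous within $W'_{<r}\cap W'_r$ to a cycle in $W'_0\cap W'_r$.

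Let $\omega_{ab}$ satisfy Eq.\ \eqref{eqn:data}. The $\omega_{ar}$, $a<r$, glue to a closed form $\omega$ on $W'_{<r}\cap W'_r$, and $\omega-\xi$ is exact on $W'_0\cap W'_r$. Its periods on $B$ therefore vanish, so $\omega-\xi=d\eta$ on $B$. Take a smooth $\chi$, compactly supported in $B$ and equal to $1$ on $W_{<r}\cap W_r$. Then $\tau_r=\xi+d(\chi\eta)$, with $\tau_a=0$ for $a<r$, satisfies Eq.\ \eqref{eqn:solution}.
\end{proof}

Lemmas \ref{lem:cocycle}, \ref{lem:induction} and \ref{lem:unobstructed}(a) use only Lemma \ref{lem:cover}(i) and Eq.\ \eqref{eqn:cover}, so they also apply to the modified cover. For the very thinnest Fermi surfaces, the Chern character is determined locally, and a further restriction appears.

\begin{lemma}\label{lem:local}
We have $\ch_{2n-1}(F)=0$ if $\codim Z_1\geq2n$, and also if $\codim Z_1\geq2n-1$ and $F$ has degeneracy at most $2n-3$.
\end{lemma}
\begin{proof}
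Let $\UU^\times\subset\UU$ consist of the unitaries without eigenvalue $1$. These are the operators $-e^{iR}$ with $R$ compact, self-adjoint and of norm less than $\pi$, so $\UU^\times$ is contractible. The universal class $\ch_{2n-1}$ thus lifts to $H^{2n-1}(\UU,\UU^\times)$. Pulling back by $u$ gives a lift $\mathfrak c\in H^{2n-1}(X,X\setminus Z_1)$ of $\ch_{2n-1}(F)$. In the first case, this group is zero by (T3).

In the second case, $H^{2n-2}(G,G\setminus Z_1)=0$ for every open $G$. By Mayer--Vietoris, if $\mathfrak c$ vanishes on two open sets, it vanishes on their union. Relative cycles are compact, so it suffices to show that $\mathfrak c$ vanishes near each $x\in Z_1$.

Let $m=\dim\ker F(x)\leq2n-3$. Choose $\delta>0$ and a ball $G\ni x$ over which $\pm\delta$ are cuts enclosing exactly $m$ angles. The corresponding eigenbundle has an orthonormal frame over $G$. On its complement, write $u=-e^{iR}$ and scale $R$ to zero. Then deform the frame to a constant one, keeping the matrix of $u$ in the frame fixed. This is a homotopy of maps of pairs $(G,G\setminus Z_1)\to(\UU,\UU^\times)$. It ends at $e^{iK}\oplus(-1)$, where $K$ maps $G$ to the convex set $\mathcal B$ of Hermitian $m\times m$ matrices of norm less than $\pi$.

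As $G\setminus Z_1$ is connected, $K$ maps it into a single component $\mathcal B'$ of the invertible matrices in $\mathcal B$. Hence $\mathfrak c|_G$ is the coboundary of $K^*y$ for some $y\in H^{2n-2}(\mathcal B')$. Now $\mathcal B'$ is homotopy equivalent to a Grassmannian of subspaces of $\CC^m$. Its cohomology ring is generated by the Chern classes of the smaller of the two tautological bundles, and these have degree at most $m\leq2n-3$. By (T3), $G\setminus Z_1$ has no cohomology in degrees $1,\ldots,2n-3$. So $K^*y=0$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $X$ be a manifold, and let $F:X\to\CF$ be a gap-continuous family with $\ch_{2n-1}(F)\neq0$, where $n\geq2$.
\begin{enumerate}
\item[(a)] There is a $k\in\{1,\ldots,n\}$ such that $\codim Z_k\leq2k-1$.
\item[(b)] If $F$ has degeneracy at most $k$, then $\codim Z_1\leq\kappa_n(k)$, with $\kappa_n$ as in Eq.\ \eqref{eqn:kappa}.
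\end{enumerate}
Both statements are optimal, already for generators of $\pi_{2n-1}(\CF)$. In {\rm (a)}, any given $k\in\{1,\ldots,n\}$ can be the only value for which the inequality holds, with equality. In {\rm (b)}, equality occurs for every $k\geq1$.
\end{theorem}
\begin{proof}
(a) Otherwise $\codim Z_k\geq2k$ for $1\leq k\leq n$. Then Lemma \ref{lem:cover} applies, and $1,\ldots,n-1$ are unobstructed by Lemma \ref{lem:unobstructed}(a). This contradicts Lemma \ref{lem:induction}.

(b) For $k=1,2$ this follows from (a), and for $k\geq2n-2$ from Lemma \ref{lem:local}. Let $3\leq k\leq2n-3$. Lemma \ref{lem:local} gives $\codim Z_1\leq2n-2$, so it remains to exclude $\codim Z_1\geq2k-1$. In that case, pass to the cover of Lemma \ref{lem:unobstructed}(b), for which $r=k-1$ is unobstructed. For $r\leq k-2$, we have $\codim Z_{r+1}\geq2k-1\geq2r+2$. For $r\geq k$, the set $Z_{r+1}$ is empty. So every $r$ is unobstructed, which again contradicts Lemma \ref{lem:induction}.

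The families in Theorem \ref{thm:generators} have $\ch_{2n-1}\neq0$. Those in (i) and (ii) give the optimality of (a), and of (b) for $k\leq n$. For $n<k\leq2n-3$ use the family in (ii) of degeneracy $n$, and for $k\geq2n-2$ use (iii).
\end{proof}

\begin{remark}[The Fermi gerbe]
For $n=2$, part (a) also holds integrally. Suppose $F$ has the common essential spectral gap $(-1,1)$, so that its Fermi gerbe is defined \cite{CT}. If $\codim Z_1\geq2$, the cut $\theta_0$ provides a continuous energy level in the gap which avoids the spectrum over $U_0$, and this trivialises the gerbe there. If also $\codim Z_2\geq4$, then $H^3(X,\ZZ)\to H^3(U_0,\ZZ)$ is injective by Eq.\ \eqref{eqn:cover} and (T3). So a non-zero DD-class, even a torsion one, forces $\codim Z_1\leq1$ or $\codim Z_2\leq3$.
\end{remark}

\begin{remark}[Torsion classes]
No bound on $\codim Z_1$ in terms of the degeneracy follows from a non-zero $K$-theory class alone. By Adams \cite[Theorem 1.7]{Adams}, there is a Moore space $Y=S^{2r-1}\cup_3e^{2r}$ with a map $\Sigma^4Y\to Y$ inducing an isomorphism in reduced $K$-theory. Fix a map $\Sigma Y\to\Un(j)$ with non-zero class in $K^{-1}(\Sigma Y)\cong\ZZ/3$. Iterating the Adams map gives maps $Y\wedge S^{4l+1}\to\Un(j)$ with non-zero class, for all $l$. Let $M$ be a closed manifold retracting onto $Y$, such as the double of a regular neighbourhood. The induced map $g:M\times S^{4l+1}\to\Un(j)$ has non-zero class and is constant on $M\times\{{\rm pt}\}$, so its class is not pulled back from $M$. By (T2), it yields a map $v=f(H)$ with non-zero class in the direct summand $K^{-1}_c(M\times\RR^{4l+3})$ of $K^{-1}(M\times S^{4l+3})$. The family $D(-iv)$ is then not homotopic to an invertible one. It has degeneracy at most $2j$, while its Fermi surface $M\times\{0\}$ has arbitrarily large codimension $4l+3$.
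\end{remark}

\section{Weyl Hamiltonians and their smallest Fermi surfaces}\label{sec:Weyl}
Let $n\geq2$ and $N=2^{n-1}$. The Weyl Hamiltonian on $\RR^{2n+1}$ is $-i\sum_j\gamma_j\partial_j$, where $\gamma_1,\ldots,\gamma_{2n+1}$ are anticommuting Hermitian involutions on $\CC^{2N}$. In a suitable basis,
\begin{equation*}
\gamma_{2n+1}=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad p\cdot\gamma:=\sum_{j=1}^{2n}p_j\gamma_j=\begin{pmatrix}0&q(p)^*\\q(p)&0\end{pmatrix},\qquad q(p)^*q(p)=|p|^2.
\end{equation*}
Restrict to the half-space where the last coordinate $z$ is non-negative, and Fourier transform along the boundary. For a boundary condition $\varGamma\in\Un(N)$, we obtain the self-adjoint operators
\begin{equation*}
h(p)=\begin{pmatrix}-i\frac{d}{dz}&q(p)^*\\q(p)&i\frac{d}{dz}\end{pmatrix},\qquad\psi_2(0)=\varGamma\psi_1(0),\qquad p\in\RR^{2n}.
\end{equation*}
For $p\neq0$, write $\hat p=p/|p|$. Conjugation by $\diag(1,q(\hat p)^*)$ and a dilation of $z$ turn $h(p)$ into $|p|\,D(q(\hat p)^*\varGamma)$. In particular, its essential spectral gap is $(-|p|,|p|)$.

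An \emph{admissible perturbation} is a norm-continuous family $V(p)$, $p\in\RR^{2n}$, of bounded self-adjoint operators which are compact relative to $h(p)$. Multiplication by a continuous Hermitian matrix function with compact support in $z$ is relatively compact. For a Fermi level $\mu\in\RR$, put
\begin{equation}
F(p)=h(p)+V(p)-\mu,\qquad p\in X_\mu:=\{p\in\RR^{2n}:|p|>|\mu|\}.\label{eqn:Weyl.family}
\end{equation}
These operators are Fredholm. They have a common domain and differ by norm-continuous bounded terms, so $F$ is gap-continuous. The set $Z_1(F)$ is the Fermi surface of edge states at level $\mu$.

\begin{corollary}[to Prop.\ \ref{prop:index}]\label{cor:Weyl}
The restriction of $F$ to any sphere $|p|=\rho>|\mu|$ generates $\pi_{2n-1}(\CF)$. In particular, $\ch_{2n-1}(F)$ is non-zero on each such sphere.
\end{corollary}
\begin{proof}
Scale $V$ and $\mu$ to zero, and then move the radius to $1$. The resulting family is conjugate to $D(q^*\varGamma)$ by a norm-continuous family of unitaries, and so homotopic to it by Kuiper's theorem. As $\Un(N)$ is connected, $q^*\varGamma$ is a generator by (T4). Now apply Prop.\ \ref{prop:index} and (T1).
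\end{proof}

\subsection{Optimal topological protection}
For $n=2$ and $\varGamma\in{\rm SU}(2)$, Corollary \ref{cor:Weyl} is due to \cite{CT}, where it is used to show that $Z_1$ meets every sphere. We can now say how large $Z_1$ has to be.

\begin{theorem}\label{thm:Weyl}
Fix $n\geq2$, a boundary condition $\varGamma\in\Un(2^{n-1})$, and a Fermi level $\mu$. Let $F$ be the perturbed Weyl family in Eq.\ \eqref{eqn:Weyl.family}.
\begin{enumerate}
\item[(a)] For every admissible $V$, there is a $k\in\{1,\ldots,n\}$ such that $\dim Z_k+2k\geq2n+1$. Each such $k$ is, for some $V$, the only one, with equality.
\item[(b)] For every $k\geq1$, the minimum of $\dim Z_1$, over all admissible $V$ for which $F$ has degeneracy at most $k$, is exactly $2n-\kappa_n(k)$.
\end{enumerate}
The lower bounds also hold on each sphere $|p|=\rho>|\mu|$, with all dimensions reduced by one. The extremal perturbations can be chosen to be matrix potentials $V(p,z)$ which are smooth and compactly supported in $z$.
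\end{theorem}
\begin{proof}
The lower bounds follow from Corollary \ref{cor:Weyl} and Theorem \ref{thm:bound}, applied to $X_\mu$ and to the spheres. For the remaining claims, let $v$ be any of the maps in Theorem \ref{thm:generators}. It suffices to find a potential with
\begin{equation}
\ker F(p)\cong\ker(v(\hat p)-1),\qquad p\in X_\mu.\label{eqn:prescribed}
\end{equation}

Both $q$ and $v$ generate $\pi_{2n-1}(\Un(N))\cong\ZZ$. Replacing $v$ by $v^*$ does not change $\ker(v-1)$, so we may assume that $qv\varGamma^*:S^{2n-1}\to\Un(N)$ is null-homotopic. Subdividing a homotopy to the constant map $1$ and taking logarithms, we get
\begin{equation*}
qv\varGamma^*=e^{iA_m}\cdots e^{iA_1},
\end{equation*}
where $A_1,\ldots,A_m$ are continuous Hermitian matrix functions of $\hat p$. For $p\neq0$ with $|p|\geq|\mu|$, define $\vartheta\in[0,\pi]$ by $\mu=|p|\cos\vartheta$, and put $A_0=-\vartheta$.

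Let $b_0,\ldots,b_m$ be smooth real functions of integral $1$, supported in disjoint subintervals of $(0,1)$ arranged in increasing order. Let $\chi$ be smooth and real, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. With $y=|p|z$, set
\begin{equation*}
V(p,z)=(\chi(y)-1)(p\cdot\gamma-\mu)+|p|\sum_{l=0}^mb_l(y)\begin{pmatrix}0&0\\0&A_l\end{pmatrix}.
\end{equation*}
If $\mu=0$, then $\|V(p)\|=O(|p|)$ and we put $V(0)=0$. If $\mu\neq0$, we extend $V$ by $V(tp)=tV(p)$ for $|p|=|\mu|$ and $0\leq t\leq1$. In both cases $V$ is admissible.

Let $p\in X_\mu$, and regard a solution of the differential equation $F(p)\psi=0$ as a function of $y$. On $[0,1]$, the equation reads $\psi_1'=0$ and $\psi_2'=i\sum_lb_lA_l\psi_2$. If $\psi_1(0)=\xi$ and $\psi_2(0)=\varGamma\xi$, then
\begin{equation*}
\psi_1(1)=\xi,\qquad\psi_2(1)=e^{iA_m}\cdots e^{iA_0}\varGamma\xi=e^{-i\vartheta}q(\hat p)v(\hat p)\xi.
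\end{equation*}
On $[1,\infty)$, as in Eq.\ \eqref{eqn:solutions}, the solutions are spanned by
\begin{equation*}
\big(\eta,\,e^{\mp i\vartheta}q(\hat p)\eta\big)\exp\Big(\mp\sin\vartheta\int_1^y\chi\Big),\qquad\eta\in\CC^N.
\end{equation*}
So $\psi$ is square-integrable exactly when $\psi_2(1)=e^{-i\vartheta}q(\hat p)\psi_1(1)$, that is, when $v(\hat p)\xi=\xi$. This proves Eq.\ \eqref{eqn:prescribed}.
\end{proof}

\begin{table}[h]
\begin{center}
\begin{tabular}{c|cccccccc}
$k$&1&2&3&4&5&6&7&8\\ \hline
5D&3&1&1&1&1&1&1&1\\
7D&5&3&2&1&1&1&1&1\\
9D&7&5&4&2&2&1&1&1\\
11D&9&7&6&4&2&2&2&1
\end{tabular}
\end{center}
\caption{The least dimension of the Fermi surface of a Weyl semimetal whose edge states at the Fermi level are at most $k$-fold degenerate.}
\end{table}

\begin{remark}[The 5D case]
Take $n=2$, $V=0$ and $\mu=0$, so that $q(p)$ can be identified with a quaternion. By Lemma \ref{lem:spectrum}, $\varGamma\in{\rm SU}(2)$ gives a hypersurface of simple edge states, and $\varGamma=\diag(i,i)$ gives a ray of doubly degenerate ones. These are the two examples compared in \cite{CT}. Theorem \ref{thm:Weyl} shows that one of these two features always survives: each 3-sphere $|p|=\rho>|\mu|$ either meets the Fermi surface in a set of dimension at least two, or carries a degenerate edge state at the Fermi level.
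\end{remark}

\begin{remark}
The extremal potentials depend on the boundary momentum, as the perturbations in \cite{CT} are allowed to. For $n\geq3$, we do not determine the minimum over potentials independent of $p$. Nor do we list all the sequences $(\dim Z_1,\dim Z_2,\ldots)$ that can occur subject to Eq.\ \eqref{eqn:stratified} and Eq.\ \eqref{eqn:kappa}.
\end{remark}

\appendix
\section{Topological conventions}\label{app:topology}

{\bf (T1) Unitary groups.} The inclusion $\bigcup_N\Un(N)\subset\UU$ is a homotopy equivalence \cite{Palais}, and $K^{-1}(X)=[X,\UU]$. Maps equal to $-1$ outside a compact set define classes in $K^{-1}_c$. For $N\geq n$, the map $\pi_{2n-1}(\Un(N))\to\pi_{2n-1}(\UU)\cong\ZZ$ is an isomorphism, and a map from $S^{2n-1}$ is a generator exactly when its Chern character integrates to $\pm1$. Up to sign, the Chern character of $v:X\to\Un(N)$ is the integral over $S^1$ of the Chern character of the bundle on $X\times S^1$ clutched by $v$. See \cite{Karoubi}.

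\medskip
\noindent{\bf (T2) Clutching and Bott periodicity.} Let $M$ be compact, and extend $g:M\times S^{m-1}\to\Un(j)$ to $M\times\RR^m$, homogeneously of degree one. On $M\times\RR\times\RR^m$, put
\begin{equation*}
H=\begin{pmatrix}t&g^*\\g&-t\end{pmatrix}.
\end{equation*}
Up to sign, the class of $f(H)$ is the image of $[g]$ under the boundary and suspension maps
\begin{equation*}
K^{-1}(M\times S^{m-1})\longrightarrow K^0_c(M\times\RR^m)\cong K^{-1}_c(M\times\RR^{m+1}).
\end{equation*}
Indeed, the positive eigenbundle of $H$ on $M\times S^m$ is clutched by $g$. Over the unit ball, $-f(H)=\exp(2\pi i\frac{1+H}{2})$ is the image of this bundle under the exponential map of $K$-theory. The displayed composite is surjective, and its kernel consists of the classes pulled back from $M$.

\medskip
\noindent{\bf (T3) Thin closed sets.} If $Y$ is closed in a manifold $G$, then $H_m(G,G\setminus Y)$ and $H^m(G,G\setminus Y)$ vanish for $m<\codim Y$, with integer or real coefficients. This is because duality identifies $H_m(G,G\setminus Y)$ with the compactly supported sheaf cohomology of $Y$ in degree $\dim G-m$, twisted by the orientations of $G$, which vanishes above the covering dimension of $Y$ \cite{Bredon}. In particular, if $G$ is connected and $\codim Y\geq2$, then $G\setminus Y$ is dense and connected.

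\medskip
\noindent{\bf (T4) Clifford multiplication.} The map $q:S^{2n-1}\to\Un(2^{n-1})$ of \S\ref{sec:Weyl} generates $\pi_{2n-1}(\Un(2^{n-1}))\cong\ZZ$ \cite{ABS}.

\end{document}
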